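# Modulation instability gain and stability diagram of small travelling waves in the modified Frenkel–Kontorova model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modulation instability of a chain of atoms with an on-site potential and cubic–quartic coupling is determined from the equations of motion, without an envelope approximation. For the exact travelling waves of small amplitude $a$, the gain is obtained in closed form. Its error is $O(a^3)$, uniformly in both wave numbers and in the harmonic coupling, down to zero coupling. We then locate the whole unstable spectrum. For generic coefficients and all but finitely many wave numbers, a small wave is spectrally stable if and only if three explicit conditions hold. Only one of them is the usual Lighthill condition. For example, the hard $\phi^4$ chain has an interval of stable wave numbers if and only if its coupling is less than twelve times the squared gap frequency.

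**Keywords:** Modified Frenkel–Kontorova model; Modulation instability; Spectral stability; Phonon resonances

## 1 Introduction

Modulation instability (MI) is a standard route from extended waves to localized excitations in nonlinear lattices. Kivshar and Peyrard [3] and Daumont, Dauxois and Peyrard [4] studied it in Klein–Gordon chains by formal expansions and simulations. They showed that discreteness changes the stability conditions. Flach [5] treated the band-edge waves. Mounouna et al. [2] added cubic and quartic couplings to a Frenkel–Kontorova chain, and Houwe et al. [1] computed a gain for that model from a discrete envelope equation at weak harmonic coupling. Such truncations come without error bounds. They cannot prove that a wave is stable, because the discarded harmonics may resonate.

Rigorous results cover other parts of the problem. Iooss and Kirchgässner [6] constructed small travelling waves. Giannoulis and Mielke [7] justified the nonlinear Schrödinger (NLS) equation for pulses, which describes long modulations only. Kabil and Rodrigues [8] proved that weak hyperbolicity of the Whitham system is necessary for the stability of commensurate lattice waves. Detailed spectral results exist for continuous media, for instance the Klein–Gordon equation [9] and water waves [10]. We know of no necessary and sufficient criterion covering general wave numbers and couplings in the lattice.

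In the present work we obtain two results for the full chain. The first is a gain formula with a uniform error bound. It covers the weak-coupling scaling of [1], the NLS regime and everything between them. The second is the stability diagram: generically, a small wave of wave number $k$ is stable exactly when
$$\eta(k)(k_*-k)>0,\qquad k\notin[k_*,\pi/2],\qquad p\,\omega(k)>2\,\omega(\pi-pk/2).$$
Here $\omega$ is the phonon frequency, $k_*$ its inflection point and $\eta$ the nonlinear frequency shift. The integer $p$ is $4$ for even potentials and $3$ otherwise.

Several ingredients are classical. The four-wave form of the gain goes back to Zakharov [11], and the search for instabilities at eigenvalue collisions to MacKay and Saffman [12] (see also [13]). Nontrivial four-phonon resonances of the chain are familiar in kinetic theory [14]. Our contribution is the uniform control of the entire spectrum and the resulting classification.

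Sect. 2 introduces the model and its travelling waves. Sect. 3 derives the gain, and Sect. 4 the stable and unstable zones. Sect. 5 concludes. The higher resonance coefficients are computed in the Appendix.

## 2 Analytical model

We consider the chain of [1, 2], with $n\in\mathbb Z$:
$$\ddot\theta_n=W'(\theta_{n+1}-\theta_n)-W'(\theta_n-\theta_{n-1})-V'(\theta_n),\tag{1}$$
$$W'(r)=G_2r+G_3r^2+G_4r^3,\qquad V'(\theta)=\omega_g^2(\theta+\alpha\theta^2+\beta\theta^3),$$
where $\omega_g>0$ and $G_2\ge0$. Put
$$d(q)=2\sin\frac q2,\qquad \omega(q)=\sqrt{\omega_g^2+G_2d(q)^2},\qquad P(q,w)=\omega(q)^2-w^2 .$$
The carrier wave number is $k\in[0,\pi]$. We write $\omega=\omega(k)$ and $\omega_{\max}=\omega(\pi)$.

Since $\omega(q)$ is the length of the vector $(\omega_g,\sqrt{G_2}(e^{iq}-1))$, the triangle inequality gives
$$|\omega(q+q')-\omega(q)|\le\sqrt{G_2}\,|d(q')|<\omega(q').\tag{2}$$
Let $\gamma=\omega-\sqrt{G_2}\,d(k)>0$. For real $\Omega,Q$, define $f_m^\pm=\Omega+m\omega\mp\omega(mk+Q)$. Then
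$$P(mk+Q,\Omega+m\omega)=-f_m^+f_m^-,\qquad f^\pm_{m+1}-f^\pm_m\ge\gamma .\tag{3}$$
Hence $P(mk+Q,\Omega+m\omega)$ vanishes for at most two integers $m$. If there are two, then $f_m^+=f_{m'}^-=0$, and $p=m-m'$ satisfies
$$p\,\omega=\omega(q)+\omega(pk-q),\qquad q=mk+Q.\tag{4}$$
We call this a resonance of order $p$. By (2), necessarily $p\ge2$. Taking $\Omega=Q=0$ in (3) also shows that $|P(mk,m\omega)|\ge\gamma^2|m^2-1|$.

On plane waves, the second and third derivatives of the nonlinear restoring force are
$$T(q_1,q_2)=2\omega_g^2\alpha+2iG_3\,d(q_1)d(q_2)d(q_1+q_2),$$
$$K(q_1,q_2,q_3)=6\omega_g^2\beta-6G_4\,d(q_1)d(q_2)d(q_3)d(q_1+q_2+q_3).$$

A travelling wave $\theta_n=U(kn-\varpi t)$, with $U$ real and $2\pi$-periodic, solves
$$\varpi^2U''-D\,W'(DU)+V'(U)=0,\qquad DU(x)=U(x+\tfrac k2)-U(x-\tfrac k2).\tag{5}$$
Write $e_m=e^{imx}$ and $U=ze_1+\bar ze_{-1}+w$, with $w\in H^2$ orthogonal to $e_{\pm1}$. The bound on $P(mk,m\omega)$ and the implicit function theorem determine $w$ analytically in $(z,\bar z,\varpi)$.

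By translation invariance, the remaining equation has the form $z\,g(|z|^2,\varpi)=0$. The left side of (5) is orthogonal to $U'$, so $g$ is real. Since $g(0,\varpi)=\omega^2-\varpi^2$, we can solve for $\varpi$ as an analytic function of $|z|^2$.

This gives an exact wave for every $k$ and every small amplitude $a=|z|$. Its mean is $-2\alpha a^2+O(a^4)$. Its $j$-th Fourier coefficient is $z^j(u_j+O(a^2))$ for $j\ge1$, where $u_1=1$ and
$$u_2=-\frac{T(k,k)}{2P(2k,2\omega)},\qquad u_3=-\frac{T(k,2k)u_2+\frac16K(k,k,k)}{P(3k,3\omega)}.$$
The first harmonic of (5) gives $\varpi^2=\omega^2+a^2\eta+O(a^4)$, with $\eta=\frac12K(k,k,-k)-4\omega_g^2\alpha^2+T(2k,-k)u_2$. Explicitly,
$$\eta(k)=\omega_g^2(3\beta-4\alpha^2)+3G_4d(k)^4+\frac{2\omega_g^4\alpha^2+2G_3^2\,d(k)^4d(2k)^2}{3\omega_g^2+G_2d(k)^4}.\tag{6}$$

## 3 Modulation instability

### 3.1 Linearized problem

Let $\Phi(t)$ be the propagator of (1), linearized about the wave, on $\ell^2\times\ell^2$. Its growth rate is
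$$\sigma=\lim_{t\to\infty}t^{-1}\log\|\Phi(t)\|.$$
We call the wave *spectrally stable* if $\sigma=0$ and *unstable* if $\sigma>0$.

A perturbation $e^{i(Qn-\Omega t)}v(kn-\varpi t)$ solves the linearized equation if
$$\mathcal T(\Omega,Q)v:=-(\Omega-i\varpi\partial_x)^2v+H_Qv=0,\qquad H_Q=V''(U)-D_QW''(DU)D_Q ,$$
where $D_Qe_m=i\,d(mk+Q)e_m$. We call $\Omega$ an eigenvalue at $Q$ if $\mathcal T:H^2\to L^2$ has a kernel. The operator $H_Q$ is bounded, self-adjoint and $2\pi$-periodic in $Q$. Moreover,
$$\mathcal T(\Omega,Q)^*=\mathcal T(\bar\Omega,Q),\qquad \overline{\mathcal T(\Omega,Q)v}=\mathcal T(-\bar\Omega,-Q)\bar v,\tag{7}$$
$$e_{-1}\mathcal T(\Omega,Q)e_1=\mathcal T(\Omega+\varpi,Q+k).\tag{8}$$

**Lemma 1.** *The rate $\sigma$ is the supremum of $\operatorname{Im}\Omega$ over all eigenvalues and all real $Q$. If $\sigma>0$, the wave is also Lyapunov unstable for (1) under $\ell^2\times\ell^2$ perturbations.*

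*Proof.* Let $\Phi_\varphi$ be the propagator for the wave $U(kn-\varpi t+\varphi)$. A change of $\varphi$ is a time translation, so $\sup_\varphi\|\Phi_\varphi(t)\|$ and $\|\Phi(t)\|$ are comparable uniformly in $t$.

Treat all phases together, use $x=kn-\varpi t+\varphi$ as a variable, and take the Fourier transform in $n$. These unitary changes turn the family $\Phi_\varphi(t)$ into the direct integral of the groups $e^{tL_Q}$ on $L^2\times L^2$, where
$$L_Q=\begin{pmatrix}\varpi\partial_x&1\\-H_Q&\varpi\partial_x\end{pmatrix}.$$
Each $L_Q$ is skew-adjoint plus bounded and has compact resolvent. Its eigenvalues are the numbers $-i\Omega$. Since $e^{tL_Q}$ is norm continuous in $Q$, we get $\sigma\ge\sup\operatorname{Im}\Omega$. This supremum is nonnegative because $\mathcal T(0,0)U'=0$.

Now let $s>\sup\operatorname{Im}\Omega$. The identity $e_{-1}L_Qe_1=L_{Q+k}+i\varpi$ reduces resolvent bounds to $0\le\operatorname{Im}\lambda\le\varpi$. By compactness, and the direct bound for large $\operatorname{Re}\lambda$, the resolvents are uniformly bounded on $\operatorname{Re}\lambda\ge s$. On a Hilbert space this implies $\sigma\le s$, by the Gearhart–Prüss theorem [15, Thm. V.1.11].

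Finally, the period map of the nonlinear perturbation equation is analytic near $0$. Its derivative has spectral radius $e^{2\pi\sigma/\varpi}$. A fixed point of such a map is unstable when this radius exceeds one [16, Thm. 5.1.5]. ∎

### 3.2 Reduction of the spectrum

In the basis $e_m$ we have
$$\mathcal T=\operatorname{diag}P(mk+Q,\Omega+m\varpi)+\mathcal V,$$
where $\mathcal V$ is self-adjoint and $O(a)$. With $q=mk+Q$ and $j\ge1$,
$$\mathcal V_{mm}=a^2\big[K(k,-k,q)-4\omega_g^2\alpha^2\big]+O(a^4),\qquad \mathcal V_{m+j,m}=z^j\big[V_j(q)+O(a^2)\big],$$
$$V_j(q)=T(jk,q)u_j+\tfrac12\sum_{l=1}^{j-1}K(lk,(j-l)k,q)\,u_lu_{j-l}.\tag{9}$$
As a map $H^2\to L^2$, $\mathcal T$ is analytic in $(\Omega,Q,z,\bar z)$ and continuous in $k$ and the coefficients of (1). The estimates below are therefore locally uniform in these parameters.

The imaginary parts of the eigenvalues are bounded, and (8) lets us assume $0\le\operatorname{Re}\Omega\le\varpi$. By compactness it suffices to work, for small $a$, near finitely many base points $(\Omega^0,Q^0)$.

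If no diagonal entry vanishes at the base point for $a=0$, then $\mathcal T$ is invertible nearby. Otherwise $\Omega^0$ is real, and by (3) one or two entries vanish. Let $\Pi$ project on the corresponding $e_m$. The nearby eigenvalues are the zeros of $\det M$, where
$$M=\Pi\mathcal T\Pi-\Pi\mathcal T\Pi^\perp(\Pi^\perp\mathcal T\Pi^\perp)^{-1}\Pi^\perp\mathcal T\Pi .$$
By (7), $M(\Omega)^*=M(\bar\Omega)$. A translation of $x$ rotates $z$, so for $m\ge m'$
$$M_{mm'}=z^{m-m'}\times(\text{an analytic function of }a^2).\tag{10}$$
From now on we take $z=a$. There are three cases.

**One vanishing entry.** Here $M$ is a scalar, real for real $\Omega$, with a single simple zero. That zero is real.

**Resonance of order $p\ge3$.** By (8) we may take the indices to be $p$ and $0$. As in the first case, $M_{pp}$ and $M_{00}$ have simple real zeros
$$\Omega_+=\omega(pk+Q)-p\omega+O(a^2),\qquad\Omega_-=-\omega(Q)+O(a^2).$$
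Their slopes are close to $-2\omega_1$ and $2\omega_2$, where $\omega_1=\omega(pk+Q^0)$ and $\omega_2=\omega(Q^0)$. Let $C_p$ be the value of $M_{p0}/a^p$ at the base point and $a=0$. Then $\det M=0$ reads
$$(\Omega-\Omega_+)(\Omega-\Omega_-)=-a^{2p}\Big(\frac{|C_p|^2}{4\omega_1\omega_2}+\mathcal E\Big),\tag{11}$$
where $\mathcal E$ is analytic and vanishes at the base point for $a=0$. Since $\Omega_\pm$ are real, $|\operatorname{Im}\Omega|=O(a^p)$.

**Resonance of order 2.** By (8) we may take the indices to be $\pm1$. This case produces the gain.

### 3.3 The gain

Put $\epsilon=a^2$ and
$$\omega_\pm=\omega(k\pm Q),\qquad\delta(Q)=\frac{\omega_++\omega_-}2-\omega,\qquad\Omega_0=\frac{\omega_+-\omega_-}2,\qquad\mu=\Omega-\Omega_0 .$$
Then $f_1^+=\mu-\delta$ and $f_{-1}^-=\mu+\delta$. By (3), the reduction to $e_{\pm1}$ is valid uniformly whenever $|\delta|$ and $|\mu|$ are below fixed small constants. It gives
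$$M=\operatorname{diag}\big(\omega_+^2-(\varpi+\Omega)^2,\ \omega_-^2-(\varpi-\Omega)^2\big)+\epsilon R(\Omega,Q,\epsilon).$$

At $\epsilon=0$, the matrix $R$ comes from $\Pi\mathcal V\Pi$ and from the intermediate modes $e_0,e_{\pm2}$. At $\mu=\epsilon=0$ its diagonal entries are $h(\pm Q)+O(\delta)$, and its off-diagonal entries are $b$ and $\bar b$, where
$$h(Q)=K(k,-k,k+Q)-4\omega_g^2\alpha^2-\frac{|T(k,k+Q)|^2}{P(2k+Q,\omega_++\omega)}-\frac{|T(k,Q)|^2}{P(Q,\omega_+-\omega)},$$
$$b(Q)=\tfrac12K(k,k,Q-k)+T(2k,Q-k)u_2-\frac{T(k,Q)T(k,-Q)}{P(Q,\Omega_0)}.$$
By (2), none of these denominators vanishes for any $Q$. Define the even functions
$$A(Q)=\frac{h(Q)}{4\omega_+}+\frac{h(-Q)}{4\omega_-}-\frac\eta{2\omega},\qquad B(Q)=\frac{|b(Q)|}{2\sqrt{\omega_+\omega_-}} .$$
Since $h(0)=2\eta$ and $b(0)=\eta$, we have $A(0)=\eta/2\omega$ and $B(0)=|\eta|/2\omega$.

Divide the two rows of $M$ by $\omega_\pm+\varpi\pm\Omega$. The result is
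$$\operatorname{diag}(\delta-\mu,\ \delta+\mu)+\epsilon\,\tilde R(\mu,\epsilon,Q),$$
with $\tilde R$ analytic. The matrix $r=\tilde R(0,0,Q)$ satisfies
$$\bar r:=\tfrac12(r_{11}+r_{22})=A+O(\delta),\qquad r_{12}r_{21}=B^2+O(\delta).$$

For the moment, replace $\delta$ in the diagonal matrix by an independent variable $s$. At $\epsilon=0$ the determinant is $s^2-\mu^2$. By Weierstrass preparation, its two small zeros are $\mu=c\pm\sqrt{\mathcal D}$, with $c$ and $\mathcal D$ analytic in $(s,\epsilon,Q)$.

Comparing terms of degree two in $(\mu,s,\epsilon)$ shows that the quadratic part of $\mathcal D$ is $(s+\epsilon\bar r)^2-\epsilon^2r_{12}r_{21}$. The remainder vanishes at $\epsilon=0$. Setting $s=\delta(Q)$, we obtain
$$\mathcal D=(\delta+\epsilon A)^2-\epsilon^2B^2+O\big(\epsilon(|\delta|+\epsilon)^2\big).\tag{12}$$

By (7), $c$ and $\mathcal D$ are real, and $\det M(\Omega,Q)=\det M(-\Omega,-Q)$. Thus $\mathcal D$ is even in $Q$. At $Q=0$ one zero is $\Omega=0$, because $\mathcal T(0,0)U'=0$. By the same symmetry the other is also $0$, so $\mathcal D(\epsilon,0)=0$.

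Write $\mathcal D=\delta^2+\epsilon\mathcal D_1(Q)+\epsilon^2\mathcal D_2(\epsilon,Q)$. By (12), $\mathcal D_1=2\delta A+O(\delta^2)$. The function $\mathcal D_2$ is analytic, even in $Q$, and zero at $Q=0$. Hence, near $Q=0$,
$$\mathcal D=\delta^2(1+O(\epsilon))+2\epsilon\delta A+O(\epsilon^2Q^2).\tag{13}$$

The exact sideband gain is $\Gamma(Q)=\sqrt{\max(0,-\mathcal D)}$. We set it to zero where $|\delta|$ is not small. Its explicit counterpart is
$$\boxed{\ \Gamma_0(Q)=\sqrt{\max\big\{0,\ a^4B(Q)^2-(\delta(Q)+a^2A(Q))^2\big\}}\ }\tag{14}$$

**Theorem 1.** *Let the coefficients of (1) range over a compact set on which $\omega_g>0$ and $G_2\ge0$. There are $a_0,C>0$ such that, for all $k\in[0,\pi]$, all real $Q$ and $0<a<a_0$,*
$$|\Gamma(Q)-\Gamma_0(Q)|\le Ca^3,\qquad\big|\sigma-\max_Q\Gamma_0(Q)\big|\le Ca^3 .$$

*Proof.* If $\Gamma$ or $\Gamma_0$ is nonzero, then (12) or (14) forces $\delta=O(\epsilon)$. The remainder in (12) is then $O(a^6)$, and taking square roots gives the first estimate.

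By Sect. 3.2, every nonreal eigenvalue is either a shift (8) of a sideband eigenvalue or has imaginary part $O(a^3)$. Lemma 1 gives the second estimate. ∎

The cubic coupling enters (14) only through products of two factors $T$. In fact, the map $\theta_n(t)\mapsto\theta_{-n}(-t)$ reverses the sign of $G_3$ and preserves $k$ and $a$. So $\varpi$ and $\sigma$ are exactly even in $G_3$. A cubic envelope term that is linear in $G_3$, as in [1], is therefore not consistent with (1).

## 4 Stable and unstable zones

We now fix the coefficients, with $G_2>0$, and solve the resonance condition (4). Put $s=pk/2$, $E=p\omega$ and $\omega_{1,2}=\omega(s\pm y)$. By (2), $|\omega_1-\omega_2|\le\sqrt{G_2}\,|d(pk)|<E$. Hence $\omega_1+\omega_2-E$ is a positive analytic multiple of
$$\begin{aligned}F_p(\cos y)&=\big((\omega_1+\omega_2)^2-E^2\big)\big(E^2-(\omega_1-\omega_2)^2\big)\\&=4E^2(\omega_g^2+2G_2-2G_2\cos s\cos y)-E^4-16G_2^2\sin^2s\,\sin^2y .\end{aligned}\tag{15}$$
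This is a convex polynomial of degree at most two in $\cos y$.

### 4.1 Four-wave resonances

For $p=2$ and $y=Q$, (15) shows that $\delta(Q)$ is a positive multiple of
$$\sin^2\frac Q2\,\Big(\omega^2\cos k-G_2\sin^2k\,\cos^2\frac Q2\Big).\tag{16}$$
Also $\delta=\frac12\omega''(k)Q^2+O(Q^4)$, where $\omega''=G_2(\omega^2\cos k-G_2\sin^2k)/\omega^3$. Thus $\omega''$ has the sign of $k_*-k$, where
$$\cos k_*=\frac{\omega_{\max}-\omega_g}{\omega_{\max}+\omega_g},\qquad\omega(k_*)^2=\omega_g\omega_{\max}.\tag{17}$$

For $k\notin[k_*,\pi/2]$, the only zero of $\delta$ modulo $2\pi$ is $Q=0$. For $k_*<k<\pi/2$ there are two more zeros $\pm Q_*$. They are simple, and
$$\cos^2\frac{Q_*}2=\frac{\omega^2\cos k}{G_2\sin^2k}.$$

### 4.2 Higher resonances

Let $p=4$ if $\alpha=G_3=0$, and $p=3$ otherwise. In the first case, uniqueness gives $U(x+\pi)=-U(x)$. Then $\mathcal T$ does not couple even and odd indices, so at a resonance of odd order $M$ is diagonal and its zeros are real.

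The end values of (15) are
$$F_p(1)=E^2(4\omega(s)^2-E^2),\qquad F_p(-1)=E^2(4\omega(\pi-s)^2-E^2).$$
We have $|d(s)|\le\frac p2d(k)$, by concavity of the sine for $p=3$ and by the double-angle formula for $p=4$. Hence $F_p(1)<0$. By convexity, a resonance of order $p$ exists exactly when $k$ belongs to
$$I_p=\{k\in[0,\pi]:\ p\,\omega(k)\le2\,\omega(\pi-pk/2)\}.$$

This set lies in $[0,\pi/p)$. Indeed, for $\pi/p\le k\le3\pi/p$ we have $\omega(\pi-s)\le\omega(s)<E/2$. For $p=4$ and $k>3\pi/4$ we have $E>4\omega(\pi/2)>2\omega_{\max}$.

On $[0,\pi/p]$, the left side of the defining inequality increases and the right side decreases. So $I_p$ is empty if $16G_2<(p^2-4)\omega_g^2$, and otherwise it is an interval $[0,k_p]$. For $0\le k<k_p$, convexity gives exactly one root $y\in(0,\pi)$ of (15), and it is simple. We write $C_p(k)$ for the coefficient in (11) at $Q^0=y-s$.

One inequality excludes all higher orders as well. Let $S_j=\max_q[\omega(q)+\omega(jk-q)]$. By (2), $S_{j+1}\le S_j+\omega-\gamma$. If $k\notin I_p$, then $S_p<p\omega$, and therefore $S_j<j\omega$ for every $j\ge p$.

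### 4.3 Stability diagram

**Theorem 2.** *Fix $k\notin\{k_*,\pi/2\}$ with $\eta(k)\ne0$. The following statements hold for all sufficiently small $a>0$.*

1. *If $\eta(k)(k_*-k)<0$, then $\sigma\ge a^2|\eta|/2\omega-O(a^3)$.*
2. *If $k_*<k<\pi/2$, then $\sigma\ge a^2B(Q_*)-O(a^3)$.*
3. *If $I_p=[0,k_p]$, $k<k_p$ and $C_p(k)\ne0$, then there is an eigenvalue with*
$$\operatorname{Im}\Omega=a^p\Big(\frac{|C_p(k)|}{2\sqrt{\omega_1\omega_2}}+o(1)\Big).$$
4. *The wave is spectrally stable if*
$$\eta(k)(k_*-k)>0,\qquad k\notin[k_*,\pi/2],\qquad k\notin I_p .\tag{18}$$

*Assume in addition that $\eta(k_*)\neq0$. If $I_p$ is not empty, assume also that $\alpha(2\alpha^2-9\beta)\ne0$ when $p=3$, or that $\beta\ne0$ when $p=4$. Then, for all but finitely many $k\in[0,\pi]$, small waves are spectrally stable if and only if (18) holds. When it fails, they are linearly and nonlinearly unstable.*

*Proof.* Under the hypothesis of part 1, $\delta+a^2A$ changes sign between $Q=0$ and $Q=C'a$ for a large constant $C'$. At its zero, $\Gamma_0=a^2B(Q)=a^2|\eta|/2\omega+O(a^3)$. Theorem 1 gives the claim.

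In part 2, the zero $Q_*$ of $\delta$ is simple. So $\delta+a^2A$ vanishes at some $Q=Q_*+O(a^2)$, and the same argument applies.

In part 3, the resonance is simple, so $\Omega_+-\Omega_-$ vanishes at some real $Q=Q^0+O(a^2)$. At this $Q$, substitute $\Omega=\Omega_++a^p\zeta$ in (11). The equation becomes $\zeta^2=-|C_p|^2/(4\omega_1\omega_2)+o(1)$, locally uniformly in $\zeta$. Rouché's theorem gives the eigenvalue.

In part 4, Sects. 4.1 and 4.2 show that the only resonance able to produce nonreal eigenvalues is the one of order 2 at $Q=0$. There $\omega''\eta>0$, so $\delta A\ge c_0Q^2$ for small $Q$, with $c_0>0$. By (13), $\mathcal D\ge0$ on a fixed neighbourhood of $Q=0$ when $a$ is small. All eigenvalues are thus real, and $\sigma=0$ by Lemma 1.

It remains to count the exceptional wave numbers. Besides $k_*$, $\pi/2$ and $k_p$, they are zeros of one of three analytic functions, none of which vanishes identically:

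- The function $\eta(k)$ is nonzero at $k_*$.
- The function $b(Q_*(k))$, defined on $(k_*,\pi/2)$, tends to $\eta(k_*)\neq0$ as $k\downarrow k_*$.
- The function $C_p(k)$, defined on $[0,k_p)$, is nonzero at $k=0$ by the Appendix.

Their zeros are therefore isolated. The zero sets are semialgebraic in $\cos(k/2)$, so they are finite. For any other $k$, failure of (18) gives $\sigma>0$ by part 1, 2 or 3. Nonlinear instability follows from Lemma 1. ∎

The NLS equation predicts only the first condition in (18). Two examples show the effect of the other two.

**Soft chains.** Suppose $\eta<0$ for all $k$. The NLS criterion predicts stability for all $k>k_*$. By Theorem 2, every $k\in(\pi/2,\pi]$ is stable, whereas all but finitely many $k\in(k_*,\pi/2)$ are unstable at order $a^2$. Since $k_*\to0$ at strong coupling, the NLS prediction then fails on almost half of the Brillouin zone.

The coefficients $\omega_g=0.24$, $G_2=0.01$, $G_3=0$, $\alpha=3/2$, $\beta=-1/6$ used in [1] are of this type for every $G_4\le0$. Indeed, (6) then gives $\eta\le-8\omega_g^2$.

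**The hard $\phi^4$ chain.** Let $\alpha=G_3=G_4=0$ and $\beta>0$. Then $\eta>0$, and (18) selects the set $[0,k_*)\setminus I_4$. This set is empty exactly when $k_*\in I_4$. With $\rho=\omega_{\max}/\omega_g$, (17) turns that condition into
$$4\rho\le1+\frac{(\rho-1)^3}{\rho+1},\qquad\text{that is,}\qquad\rho\ge7 .$$
Thus an interval of stable wave numbers exists **if and only if $G_2<12\,\omega_g^2$**. At larger coupling, small waves are unstable for all but finitely many $k$.

## 5 Conclusion

We have derived the MI gain (14) of the modified Frenkel–Kontorova chain, with an error bound uniform in the wave numbers and the coupling. We have also shown that (18) is generically necessary and sufficient for the spectral stability of small travelling waves. The classification is possible because inequality (2) allows at most two modes to resonate at once, and because excluding one higher resonance excludes all those above it.

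The results concern small amplitudes, and the amplitude range in Theorem 2 depends on $k$. We have not decided the finitely many exceptional wave numbers or the nonlinear stability of the spectrally stable waves. The boundary-driven problem considered in [1] is not treated here.

## Appendix

At a resonance with indices $(p,0)$ we have $\Omega=-\omega(Q)$. Put $P_j=P(Q+jk,\,j\omega-\omega(Q))$. By (3), $P_j>0$ for $0<j<p$.

In the Neumann series for $M_{p0}$, terms of order $z^p$ come only from increasing chains of indices from $0$ to $p$. With $V_j$ given by (9),
$$C_3=V_3(Q)-\frac{V_2(Q+k)V_1(Q)}{P_1}-\frac{V_1(Q+2k)V_2(Q)}{P_2}+\frac{V_1(Q+2k)V_1(Q+k)V_1(Q)}{P_1P_2}.$$
When $\alpha=G_3=0$, the odd $V_j$ vanish, and
$$C_4=V_4(Q)-\frac{V_2(Q+2k)V_2(Q)}{P_2},\qquad V_4(q)=K(k,3k,q)u_3 .$$

At $k=0$ the couplings $G_3$ and $G_4$ drop out. In units where $\omega_g=1$,
$$u_2=\frac\alpha3,\quad u_3=\frac{\alpha^2}{12}+\frac\beta8,\quad V_1=2\alpha,\quad V_2=\frac{2\alpha^2}3+3\beta,\quad V_3=\frac{\alpha^3}6+\frac{9\alpha\beta}4 .$$
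For $p=3$ we have $\omega(Q)=3/2$ and $P_1=P_2=2$. For $p=4$ we have $\omega(Q)=2$, $P_2=4$ and $V_4=3\beta^2/4$. Restoring units,
$$C_3(0)=\frac5{12}\,\omega_g^2\,\alpha\,(2\alpha^2-9\beta),\qquad C_4(0)=-\frac32\,\omega_g^2\beta^2 .$$
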